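# The stochastic thermodynamics of a Brownian body of arbitrary shape in a general flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the entropy produced in the environment by a rigid Brownian body carried by a smooth flow through a temperature field. The body may have any inertia tensor and any $6\times6$ resistance matrix, and the flow may be unsteady, compressible and chaotic. In the advection-diffusion limit $\mathrm{St}\sim\mathrm{Pe}^{-1}\sim\epsilon$ we obtain the anomalous entropy production in closed form, together with its joint law with the slow motion. The results are proved for up to $o(\epsilon^{-2})$ advection times, far beyond the diffusion time $\epsilon^{-1}$, and for the entropy formula this range is optimal. Translation-rotation coupling strictly increases the thermal anomaly. An elongated body in a straining flow has a rotational viscous anomaly of the same order as the translational one.

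---

*Introduction:* A particle whose velocity relaxes quickly is well described by its position alone, but its entropy production is not. Celani, Bo, Eichhorn and Aurell [1] showed that in a temperature gradient the eliminated velocity leaves behind a finite, "anomalous" contribution. Lan and Aurell [2] added a mean flow $u$ and rotation. For a temperature that is constant along the flow, their multiple-scale expansion gives the anomalous rate

$$
\frac{5}{6\gamma}\frac{|\nabla T|^2}{T}+\frac m\gamma\,E\!:\!E+\frac{|\nabla T|^2}{2T}\,\mathrm{Tr}\,(\gamma\mathbf 1+2m\mathsf D)^{-1}. \tag{1}
$$

Here $m$ is the mass, $\gamma$ a scalar friction, $E$ the rate of strain of $u$, and $\mathsf D$ the relaxation matrix of the angular velocity. Equation (1) is a formal result for the expectation, and in it the flow exerts no torque.

Later work has mostly concerned a fluid at rest. Marino, Eichhorn and Aurell [3] treated an ellipsoid, and expected a further contribution from translation-rotation coupling. Birrell [4] proved convergence of the mean entropy production for matrix friction in flat space, noting that the regime of [2] is a different one. Ge, Jia and Jin [5] established a martingale structure and an integral fluctuation theorem for anomalous functionals. Xie and Zhang [6] study uniform-in-time diffusion approximations of multiscale systems. The terms of (1) have also been explained by Green–Kubo formulas [7].

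In the regime of [2] the flow turns over $\epsilon^{-1}$ times during one diffusion time, and a chaotic flow amplifies errors exponentially in that number. Even the reduced equation of motion [2,8] is then hard to justify. For an isothermal point particle, Mori, Sintavanuruk and Van proved it for a fixed number of turnovers [9] (see also [10]) and for the stationary density in steady incompressible flows [11]. Neither result covers the dynamics on the diffusive time scale.

We go beyond these works in three ways. First, we show that for any rigid body in any smooth flow (1) is replaced by

$$
\boxed{\;\sigma=\sum_{a,b}\frac{2\,\mathcal E_{ab}^2}{\lambda_a+\lambda_b}+\sum_a\frac{(\partial_aT)^2}{T}\Big(\frac1{3\lambda_a}+\frac12\sum_b\frac1{\lambda_a+2\lambda_b}\Big)\;} \tag{2}
$$

The $\lambda_a$ are the six velocity relaxation rates, and all components refer to the corresponding modes. The tensor $\mathcal E$, defined in (6), is the rate of strain of the flow induced on positions *and orientations*, plus an isotropic heating term. The second sum has the algebraic form found in [4] for flat space without flow. Second, we prove the reduced dynamics and the entropy formula along individual trajectories, with errors that grow only linearly in time. Third, we show that given the slow motion the anomaly is asymptotically Gaussian, with variance twice its mean.

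The proofs use the correctors of homogenization theory [12]. To overcome chaos we tie the reduced process to the true one by a feedback force, and then remove that force by Girsanov's theorem. This device comes from generalized couplings [13] and from multilevel sampling of chaotic diffusions [14]. The estimates are given in the Supplementary Information (SI).

*Dimensions, time scales and equations of motion:* The configuration is $q=(x,Q)\in\mathcal Q=\mathbb R^3\times SO(3)$, where $x$ is the centre of mass. The body-frame velocity $V=(v,\omega)$ is defined by $\dot x=Qv$ and $\dot Q=Q[\omega]_\times$. With $\mathsf M=\mathrm{diag}(m\mathbf 1,I)$ and $k_B=1$,

$$
\mathsf M\dot V+(\omega\times mv,\ \omega\times I\omega)=-\mathsf R\,(V-V_*)+\mathsf F+\sqrt{2T\mathsf R}\;\dot W. \tag{3}
$$

Here $\mathsf R(t,q)$ is the symmetric resistance matrix, $\mathsf F(t,q)$ the external force and torque, and $T(t,x)$ the temperature. The field $V_*(t,q)=(v_*,\omega_*)$ is the velocity at which the hydrodynamic force and torque vanish [15]. We leave it arbitrary, so it includes advection, rotation by vorticity, Jeffery rotation by strain, and Faxén corrections.

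We use as units the length scale $L$ of the fields, the mass $m$, and a typical temperature. As in [2], the flow speed is comparable to the thermal speed, and for now the body size $R$ is formally of order $L$. Let $\ell$ be the distance travelled in one relaxation time, and $\epsilon=\ell/L$. The relaxation, advection and diffusion times are then $\epsilon$, $1$ and $\epsilon^{-1}$.

Put $\xi=\mathsf M^{1/2}V$, $U=\mathsf M^{1/2}V_*$, $F=\mathsf M^{-1/2}\mathsf F$ and $\Gamma/\epsilon=\mathsf M^{-1/2}\mathsf R\mathsf M^{-1/2}$. Define derivatives $\partial_1,\dots,\partial_n$ on $\mathcal Q$, with $n=6$, by $\frac d{dt}\varphi(q)=\xi\cdot\partial\varphi$. Then

$$
d\xi=\big[B(\xi,\xi)+F-\epsilon^{-1}\Gamma(\xi-U)\big]dt+\sqrt{2T\Gamma/\epsilon}\;dW. \tag{4}
$$

The gyroscopic term $B$ is symmetric and bilinear, and it conserves energy and phase volume:

$$
\xi\cdot B(\xi,\xi)=0,\qquad \nabla_\xi\cdot B(\xi,\xi)=0. \tag{5}
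$$

A point particle is the case $\mathcal Q=\mathbb R^n$, $B=0$, and is covered by the same proofs. From now on $\lambda_a$ denotes an eigenvalue of $\Gamma$, so that the anomalous rate is $\epsilon\sigma$.

With $D_t=\partial_t+U\cdot\partial$, define

$$
f=F+B(U,U)-D_tU,\qquad Az=(z\cdot\partial)U-2B(U,z),\qquad
\mathcal E=\tfrac12(A+A^{\mathsf T})+\tfrac12(D_t\log T)\mathbf 1. \tag{6}
$$

Let $c=\sqrt T$. The normalized slip velocity $w=(\xi-U)/c$ obeys

$$
\begin{aligned}
dw&=(-\epsilon^{-1}\Gamma w+b)\,dt+\sqrt{2\Gamma/\epsilon}\;dW,\\
b&=f/c-Aw-\tfrac12(D_t\log T)\,w+cB(w,w)-(w\cdot\partial c)\,w .
\end{aligned}\tag{7}
$$

The generator of $(t,q,w)$ is therefore $\epsilon^{-1}L_0+L_1$, where

$$
L_0=-\Gamma w\cdot\nabla_w+\Gamma\!:\!\nabla_w\nabla_w,\qquad L_1=D_t+c\,w\cdot\partial+b\cdot\nabla_w. \tag{8}
$$

Brackets $\langle\cdot\rangle$ denote the average over a standard Gaussian $w$ at fixed $(t,q)$.

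We call a function of $(t,q)$ *regular* if it is smooth and bounded together with all its derivatives. We make the following assumptions.

- $T,\Gamma,U,F$ are regular and independent of $\epsilon$.
- $T$ and $\Gamma$ are bounded below by positive constants.
- The initial state is independent of the noise, and each moment of $w_0$ is bounded uniformly in $\epsilon$.

No ergodicity or stability of the flow is assumed.

For a random quantity, $O(a)$ means that for every $p<\infty$ its $L^p$ norm is at most $C_pa$ when $\epsilon\le\epsilon_p$. The constants never depend on time. Throughout,

$$
\nu=1+\epsilon t,\qquad \delta=\epsilon\nu=\epsilon+\epsilon^2t .
$$

*The advection-diffusion limit of a rigid body in a mean flow:* Let $\mathbb P^{\rm ad}$ be the law of the diffusion on $\mathcal Q$ that starts from $q_0$ and has generator

$$
\varphi\mapsto U\cdot\partial\varphi+\epsilon\,\mathcal K(\partial\varphi),\qquad 
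\mathcal K\alpha=f\cdot\Gamma^{-1}\alpha+T\,\partial\cdot(\Gamma^{-1}\alpha). \tag{9}
$$

For a point particle this is the process of [2], including Maxey's inertial drift [16]. Work, currents and occupation averages are *observables* of the form

$$
J_t[X]=\int_0^t\alpha\circ(dX-U\,ds)+\int_0^t\beta\,ds, \tag{10}
$$

with $\alpha,\beta$ regular and $dX$ expressed in the frame $\partial_a$.

**Theorem 1.** *Let $t\le\epsilon^{-2}$. On the probability space of (4) there is a process $X$ in $\mathcal Q$ such that, for all $s\le t$ and every observable $J$,*

$$
q_s-X_s=O(\epsilon),\qquad J_s[q]-J_s[X]=O(\delta),\qquad 
H\big(\mathrm{Law}(X_{[0,t]})\,\big|\,\mathbb P^{\rm ad}\big)\le C\delta, \tag{11}
$$

*where $H$ is relative entropy.*

The proof is in SI B. In a chaotic flow, the solution of (9) driven by the same noise as $q$ need not stay near $q$. The theorem provides another path that does, and whose law is almost that of (9).

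By a *path function* $\Phi$ we mean a bounded Lipschitz function of finitely many positions and observables, taken at arbitrary times up to $t$. Pinsker's inequality and (11) give

$$
\big|\mathbb E\,\Phi[q]-\mathbb E^{\rm ad}\Phi\big|\le C\sqrt\delta. \tag{12}
$$

At fixed $t$ this is weaker than the $O(\epsilon^2)$ bound of [9] for smooth functions of a point particle's position. Its advantage is that it stays small for all $t\ll\epsilon^{-2}$.

*The anomalous entropy production of a rigid body:* The entropy produced in the environment is the work done by the slip velocity against friction and noise, divided by the local temperature:

$$
S_{\rm env}=-\int_0^t w\circ(dw-b\,ds). \tag{13}
$$

This is the functional of [17] for a time reversal that also reverses the flow, and it reduces to the one used in [2].

Let $\mathcal M=(2\pi T)^{-n/2}e^{-|w|^2/2}$ be the local Maxwellian. Then
$$dS_{\rm env}=d\log\mathcal M+\tfrac n2\,d\log T+w\cdot b\,dt .$$
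By (5), $w\cdot B(w,w)=0$ and $\mathrm{Tr}A=\partial\cdot U$. Sorting the terms by Hermite degree, as in [1,2], gives the exact identity

$$
S_{\rm env}=\Delta\log\mathcal M+S_{\rm reg}[q]+S_{\rm an}, \tag{14}
$$

$$
S_{\rm reg}[q]=\int_0^t\frac{f-\partial T}{T}\circ(dq-U\,ds)-\int_0^t\partial\cdot U\,ds, \tag{15}
$$

$$
S_{\rm an}=\int_0^tG\,ds,\qquad G=-\mathcal E\!:\!(ww^{\mathsf T}-\mathbf 1)-(w\cdot\partial c)\,(|w|^2-n-2). \tag{16}
$$

The regular part (15) is an observable. On paths of (9) it is the entropy that this diffusion produces in its environment [17].

The operator $L_0$ preserves Hermite degree. Hence $\chi=(-L_0)^{-1}G$ has components of degree two and three only. Itô's formula applied to $\epsilon\chi$ gives

$$
S_{\rm an}=-\epsilon\,\Delta\chi+\epsilon\int_0^tL_1\chi\,ds+N_t,\qquad 
N_t=\sqrt{2\epsilon}\int_0^t\Gamma^{1/2}\nabla_w\chi\cdot dW. \tag{17}
$$

Gaussian integration by parts yields
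$$
\langle L_1\chi\rangle=D_t\langle\chi\rangle+c\,\partial\cdot\langle w\chi\rangle+\langle(w\cdot b-\nabla_w\cdot b)\,\chi\rangle .
$$
Both $\nabla_w\cdot b$ and $w\cdot b-G$ are affine in $w$, and $\chi$ is orthogonal to affine functions. All derivatives of $\Gamma$ and all remaining gyroscopic terms therefore drop out, leaving

$$
\langle L_1\chi\rangle=\langle G\chi\rangle=\langle\nabla_w\chi\cdot\Gamma\nabla_w\chi\rangle. \tag{18}
$$

To evaluate (18), diagonalize $\Gamma$ at the given $(t,q)$. The polynomial $w_aw_b-\delta_{ab}$ is an eigenfunction of $-L_0$ with eigenvalue $\lambda_a+\lambda_b$, and Wick's rule gives the first sum in (2). For the cubic part write
$$
w_a(|w|^2-n-2)=(w_a^3-3w_a)+\sum_{b\ne a}w_a(w_b^2-1).
$$
The terms on the right are mutually orthogonal, also for different $a$. Their squared norms are $6$ and $2$, and their eigenvalues are $3\lambda_a$ and $\lambda_a+2\lambda_b$. Since $(\partial_ac)^2=(\partial_aT)^2/4T$, they give the second sum. The common value in (18) is thus $\sigma$.

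**Theorem 2.** *Let $\Sigma[q]=\epsilon\int_0^t\sigma(s,q_s)\,ds$, and let $[N]$ be the quadratic variation of the martingale $N$. For every $t\ge0$,*

$$
S_{\rm an}=\Sigma[q]+N_t+O(\delta),\qquad [N]_t=2\Sigma[q]+O(\delta). \tag{19}
$$

*For $t\le\epsilon^{-2}$, with $X$ as in Theorem 1,*

$$
S_{\rm env}=\Delta\log\mathcal M+S_{\rm reg}[X]+\Sigma[X]+N_t+O(\delta). \tag{20}
$$

*The term $\epsilon^2t$ in the error of the formula for $S_{\rm an}$ cannot be improved in general.*

The remainder estimates and the example showing optimality are in SI A.

The restriction $R\sim L$ of [2] can be relaxed in (19). If $r=R/L$ satisfies $\epsilon\le r\le1$, then (19) holds with error $O(\epsilon+\epsilon^2t/r^2)$, under the uniform bounds stated in SI D. The relative error of the mean rate is then of order $\ell L/R^2$. For the values $\ell=10^{-10}$ m, $R=1\,\mu$m and $L=1$ mm considered in [2], this parameter is $0.1$.

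*The fluctuations of the anomalous entropy production:* The martingale $N$ and the slow motion are driven by the same noise, and a chaotic flow could amplify small correlations between them. The next result shows that they decouple nevertheless.

**Theorem 3.** *Let $1\le t\le\epsilon^{-2}$, $k\in\mathbb R$ and $0<\kappa<\frac12$. Let $\Phi$ be a path function that may have $w_t$ as a further argument. Then*

$$
\Big|\,\mathbb E\Big[\Phi[q,w_t]\;e^{ik(S_{\rm an}-\Sigma[q])/\sqrt\nu}\Big]
-\mathbb E^{\rm ad}\Big[\langle\Phi[X,\cdot]\rangle\;e^{-k^2\Sigma[X]/\nu}\Big]\Big|\le C\,\delta^{1/2-\kappa}. \tag{21}
$$

The proof is in SI C. For a given initial state, (21) describes the joint law of everything in (14). The slow path follows (9), and the final slip $w_t$ is an independent standard Gaussian. Given the path, $S_{\rm an}$ is Gaussian with mean $\Sigma[X]$ and variance $2\Sigma[X]$.

When $\Sigma[X]>0$, this limiting conditional density obeys $P(S)/P(-S)=e^S$. The integral fluctuation relation of [1,5] thus has a detailed, path-by-path counterpart in a fast flow.

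*The anomalous entropy production of particular bodies:* Let $u_*=Qv_*$ and $\Omega_*=Q\omega_*$ be the laboratory components of $V_*$, and write $(v',\omega')=\mathsf M^{-1/2}z$. We show in SI D that

$$
z\cdot Az=m\,(Qv')\cdot(z\cdot\partial)u_*+(QI\omega')\cdot(z\cdot\partial)\Omega_* . \tag{22}
$$

In particular, rigid rotation of an isothermal fluid produces no anomaly for any shape. We now restore physical units.

For a point particle with scalar friction, the first sum in (2) is

$$
\frac m\gamma\Big[E\!:\!E+(\nabla\cdot u)\,D_t\log T+\frac n4(D_t\log T)^2\Big]. \tag{23}
$$

The first and last terms were given in [2]. The middle term is missing there, and it matters when a compressible flow changes the temperature. In an isotropic expansion with $D_t\log T=-\frac2n\nabla\cdot u$ it cancels the other two exactly.

Next consider translation-rotation coupling, that is, the off-diagonal block of $\mathsf R$. In SI E we prove that *at fixed diagonal blocks, any nonzero coupling strictly increases the second sum in (2) wherever $\nabla T\neq0$*. This confirms the expectation of [3] and fixes the sign of the effect. For an isotropic helicoid, with $m\,\mathsf M^{-1/2}\mathsf R\mathsf M^{-1/2}=\begin{pmatrix}\gamma&\gamma_c\\ \gamma_c&\gamma_2\end{pmatrix}\otimes\mathbf 1_3$, that sum equals

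$$
\frac{|\nabla T|^2}{T}\left[\frac{5\gamma_2}{6(\gamma\gamma_2-\gamma_c^2)}+\frac{3(2\gamma+\gamma_2)}{2\,[(\gamma+2\gamma_2)(2\gamma+\gamma_2)-\gamma_c^2]}\right]. \tag{24}
$$

At $\gamma_c=0$ this is the result of [2] for a sphere.

Finally take a small spheroid in an incompressible isothermal flow. Its axis $\hat n$ is the third body axis, and its angular relaxation rates are $\mu_\perp$ and $\mu_\parallel$. Jeffery's law [18] is $u_*=u$ and $\Omega_*=\frac12\nabla\times u+\Lambda\,\hat n\times E\hat n$, where $\Lambda$ is the shape factor. To leading order in $R/L$, with $E$ in the body frame,

$$
\sigma=\sum_{i,j\le3}\frac{2E_{ij}^2}{\lambda_i+\lambda_j}
+\Lambda^2\left[\frac{(E_{11}-E_{33})^2+(E_{22}-E_{33})^2+2E_{12}^2}{\mu_\perp}
+\frac{I_\parallel}{I_\perp}\,\frac{E_{13}^2+E_{23}^2}{\mu_\perp+\mu_\parallel}\right]. \tag{25}
$$

The $\Lambda^2$ term has no counterpart in (1). It carries no factor of $R/L$ and is present in irrotational flow. For example, take the slender-rod values $\Lambda=1$ and $\mu_\perp=\lambda_1=\lambda_2=2\lambda_3$, with the rod aligned with a uniaxial extension. The rotational term is then $9/5$ of the translational one.

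*Discussion:* The anomaly of a rigid body is the viscous and thermal dissipation of an ideal gas that lives on the body's configuration space. That gas is strained by $U$ rather than by $u$. The two can differ qualitatively: for a spheroid in an incompressible fluid, $\partial\cdot U=-3\Lambda\,\hat n\cdot E\hat n$. The correspondence with near-equilibrium thermodynamics proposed in [2] therefore holds for every shape, once it is read on $\mathcal Q$.

Our statements concern the Markov model (3), which omits hydrodynamic memory. The functional (13) also omits the Einstein dissipation caused by the body's disturbance of the flow. We do not claim that the rates in (12) and (21) are optimal, or that Theorems 1 and 3 are uniform in $R/L$. Large deviations and the regime $R^2\lesssim\ell L$ are not treated.

## Supplementary Information

A *polynomial* here is a polynomial in $w$ with regular coefficients. By the Minkowski and Burkholder–Davis–Gundy inequalities, and because $2\epsilon^{3/2}\sqrt t\le\delta$,

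$$
\int_0^tO(\epsilon^2)\,ds+\int_0^tO(\epsilon^{3/2})\cdot dW=O(\delta). \tag{S1}
$$

### A. Proof of Theorem 2

*Moments.* The slip $z=\xi-U$ satisfies
$$dz=[f-Az+B(z,z)-\Gamma z/\epsilon]\,dt+\sqrt{2T\Gamma/\epsilon}\,dW .$$
Since $z\cdot B(z,z)=0$, for even $p$ and small $\epsilon$ the generator applied to $|z|^p$ is at most $\epsilon^{-1}(C_p-c_p|z|^p)$, with $c_p>0$. The solution is therefore global, and $w=O(1)$ uniformly in time. Every polynomial is then $O(1)$.

*Averaging.* Functions of $w$ that are polynomial of bounded degree and have zero Gaussian mean form a finite-dimensional space independent of $(t,q)$. On this space $-L_0$ is symmetric, linear in $\Gamma$, and bounded below by $\min_a\lambda_a$. Hence, if $P$ is a polynomial, so is $h=(-L_0)^{-1}(P-\langle P\rangle)$. Itô's formula and (S1) give

$$
\epsilon\int_0^t(P-\langle P\rangle)\,ds=-\epsilon^2\Delta h+\epsilon^2\int_0^tL_1h\,ds+\sqrt2\,\epsilon^{3/2}\int_0^t\Gamma^{1/2}\nabla_wh\cdot dW=O(\delta). \tag{S2}
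$$

Apply (S2) to $P=L_1\chi$ and to $P=2\nabla_w\chi\cdot\Gamma\nabla_w\chi$. With (17) and (18) this proves (19). Equation (20) follows from (14) and Theorem 1, because $S_{\rm reg}$ and $\Sigma$ are observables.

*Optimality.* Take $n=1$, $\Gamma=1$, $U=F=0$ and $T=e^{\theta(t)}$ with $\dot\theta=\cos t+\cos2t$. Then $\sigma=\dot\theta^2/4$, and $y=\mathbb Ew^2$ solves
$$\dot y=-\tfrac2\epsilon(y-1)-\dot\theta y .$$
The function $1-\epsilon\dot\theta/2+\epsilon^2(\ddot\theta+\dot\theta^2)/4$ solves this equation up to a residual $O(\epsilon^2)$. It therefore differs from $y$ by $O(e^{-t/\epsilon}+\epsilon^3)$. Since $\mathbb EG=-\dot\theta(y-1)/2$ and $\dot\theta^3$ has time average $3/4$,
$$
\mathbb ES_{\rm an}-\Sigma=-\tfrac3{32}\,\epsilon^2t+O(\epsilon+\epsilon^3t).\qquad\square
$$

### B. Proof of Theorem 1

For use in SI C we prove slightly more. The drift $b$ in (7) may be replaced by $\tilde b+O(\epsilon)$, where $\tilde b$ is any polynomial with $\langle\tilde b\rangle=\langle b\rangle$, provided that $w=O(1)$ on $[0,t]$. The operator $L_1$ is then built with $\tilde b$.

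*Step 1: correctors.* Polarizing (5) gives $a\cdot B(w,w)=-2w\cdot B(a,w)$ for every vector $a$. The mean of the right side is $-\nabla_\xi\cdot B(\xi,\xi)|_{\xi=a}=0$. Hence $\langle b\rangle=f/c-\partial c$.

On the true path, $dJ=(c\,\alpha\cdot w+\beta)\,dt$. Put $\psi_1=c\,\alpha\cdot\Gamma^{-1}w$. Then $L_0\psi_1=-c\,\alpha\cdot w$, and
$$
\langle L_1\psi_1\rangle=c\,\partial\cdot(c\,\Gamma^{-1}\alpha)+c\,\langle b\rangle\cdot\Gamma^{-1}\alpha=\mathcal K\alpha .
$$
We may therefore define
$$
\psi_2=(-L_0)^{-1}\big[L_1\psi_1-\mathcal K\alpha-c\,\partial\beta\cdot\Gamma^{-1}w\big],\qquad 
\tilde J=J[q]+\epsilon\psi_1+\epsilon^2\psi_2 .
$$
With $\mathsf s_\alpha=\sqrt{2T}\,\Gamma^{-1/2}\alpha$, Itô's formula gives

$$
d\tilde J=\big[\beta+\epsilon c\,\partial\beta\cdot\Gamma^{-1}w+\epsilon\mathcal K\alpha+O(\epsilon^2)\big]dt+\big[\sqrt\epsilon\,\mathsf s_\alpha+O(\epsilon^{3/2})\big]\cdot dW, \tag{S3}
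$$

with coefficients evaluated at $q$.

Regard $\mathcal Q$ as a submanifold of $\mathbb R^{12}$ with coordinates $q^i$, and extend all regular functions to regular functions on $\mathbb R^{12}$. The increment of $q^i$ is the observable with $\alpha=\partial q^i$ and $\beta=\mathsf u^i:=U\cdot\partial q^i$. Let $Y^i$ be $q^i$ plus its two correctors. Then
$$Y=q+e+O(\epsilon^2),\qquad e^i=\epsilon c\,\partial q^i\cdot\Gamma^{-1}w,$$
and $e$ is tangent to $\mathcal Q$ at $q$. By Taylor's formula, the first two terms in (S3) equal $\beta(Y)+O(\epsilon^2)$. Thus

$$
d\tilde J=\big[(\beta+\epsilon\mathcal K\alpha)(Y)+O(\epsilon^2)\big]dt+\big[\sqrt\epsilon\,\mathsf s_\alpha(Y)+O(\epsilon^{3/2})\big]\cdot dW. \tag{S4}
$$

In particular, let $\mathsf k^i=\mathcal K\partial q^i$ and let $\mathsf s$ be the matrix with rows $\mathsf s_{\partial q^i}$. Then
$$
dY=[(\mathsf u+\epsilon\mathsf k)(Y)+O(\epsilon^2)]\,dt+[\sqrt\epsilon\,\mathsf s(Y)+O(\epsilon^{3/2})]\,dW .
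$$

*Step 2: feedback.* Let $\Pi(q)$ be the orthogonal projection onto the tangent space at $q$. Since $SO(3)$ is compact, there is $C_0\ge1$ such that for all $q,q'\in\mathcal Q$,
$$|(1-\Pi(q'))(q-q')|\le C_0|q-q'|^2,\qquad \|\Pi(q)-\Pi(q')\|\le C_0|q-q'| .$$
Set $K_0=\max(1,\sup\|\nabla\mathsf u\|)$, $K=6K_0$ and $d_0=1/(6C_0)$. Define $X$ by $X_0=q_0$ and

$$
dX=(\mathsf u+\epsilon\mathsf k)(X)\,ds+\sqrt\epsilon\,\mathsf s(X)\,dW+\mathbf 1_{s<\vartheta}\,K\,\Pi(X)Z\,ds, \tag{S5}
$$

where $Z=Y-X$ and $\vartheta=\inf\{s:|Z_s|\ge d_0\}$. Without its last term, (S5) is the diffusion (9). The last term is tangent, so $X$ stays in $\mathcal Q$.

The normal part of $Z$ is
$$(1-\Pi(X))Z=(1-\Pi(X))(q-X)+(\Pi(q)-\Pi(X))\,e+O(\epsilon^2).$$
Since $|q-X|\le|Z|+O(\epsilon)$,

$$
|(1-\Pi(X))Z|\le3C_0|Z|^2+O(\epsilon^2). \tag{S6}
$$

Before time $\vartheta$ the first term is at most $|Z|/2$. The feedback then contracts at rate at least $K/2$, while the flow expands at rate at most $K_0$, and $K/2-K_0\ge2$. For even $p\ge4$, $s<\vartheta$ and small $\epsilon$, Itô's formula and Young's inequality give, up to a martingale,
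$$
d|Z|^p\le p|Z|^{p-2}\big[-(2-C_p\epsilon)|Z|^2+|Z|\,O(\epsilon^2)+O(\epsilon^3)\big]ds\le\big[-p|Z|^p+O(\epsilon^{3p/2})\big]ds .
$$
Now $Z_0=O(\epsilon)$. Integrating up to $s\wedge\vartheta$, with and without the weight $e^{ps}$, we obtain

$$
\|Z_s\mathbf 1_{s<\vartheta}\|_p\le C_p(\epsilon e^{-s}+\epsilon^{3/2}),\qquad 
d_0^{\,p}\,\mathbb P(\vartheta\le t)\le C_p(\epsilon^p+t\,\epsilon^{3p/2}). \tag{S7}
$$

For $t\le\epsilon^{-2}$, the event $\vartheta\le t$ thus has probability smaller than any power of $\epsilon$. Also $Z=O(1+t)$, since its drift and noise coefficients are $O(1)$. By Hölder's inequality this event contributes negligibly to every estimate below, so the indicator in (S5) can be absorbed in the error terms. Consequently $Z=O(\epsilon)$ and $q-X=O(\epsilon)$.

*Step 3: relative entropy.* The matrix $\mathsf s(X)$ maps $\mathbb R^n$ onto the tangent space with uniformly bounded inverse. The feedback can therefore be written $\sqrt\epsilon\,\mathsf s(X)\eta$, with $|\eta|\le C\epsilon^{-1/2}|Z|\mathbf 1_{s<\vartheta}$.

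As $\eta$ is bounded, Girsanov's theorem gives an equivalent measure $\tilde{\mathbb P}$ under which $W+\int\eta\,ds$ is a Wiener process. Under $\tilde{\mathbb P}$ the process $X$ has law $\mathbb P^{\rm ad}$. By (S7),
$$
H(\mathbb P\,|\,\tilde{\mathbb P})=\tfrac12\,\mathbb E\int_0^t|\eta|^2ds\le\frac C\epsilon\int_0^t(\epsilon^2e^{-2s}+\epsilon^3)\,ds\le C\delta .
$$
Passing to the law of $X$ can only decrease relative entropy.

*Step 4: observables.* On paths of (9),
$$dJ=(\beta+\epsilon\mathcal K\alpha)\,ds+\sqrt\epsilon\,\mathsf s_\alpha\cdot dW .$$
For $\alpha=\partial q^i$ this is Itô's formula. A general $\alpha$ is a sum of terms $\varphi\,\partial q^i$. For these the Stratonovich correction $\epsilon T\,\partial\varphi\cdot\Gamma^{-1}\partial q^i$ is exactly $\epsilon[\mathcal K(\varphi\,\partial q^i)-\varphi\,\mathcal K\partial q^i]$.

The feedback adds to $dJ[X]$ a drift that is linear in $Z$ with a regular coefficient. Subtract $dJ[X]$ from (S4), and use $Z=O(\epsilon)$ and (S6). For some regular vector field $a$,

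$$
\begin{aligned}
d(\tilde J-J[X])&=[a(X)\cdot Z+O(\epsilon^2)]\,ds+O(\epsilon^{3/2})\cdot dW,\\
dZ&=[(\nabla\mathsf u(X)-K)Z+O(\epsilon^2)]\,ds+O(\epsilon^{3/2})\,dW .
\end{aligned}\tag{S8}
$$

One more corrector removes the term $a\cdot Z$. Let $\phi_{s,s'}$ be the flow of $\mathsf u$, and put
$$
g(s,y)=\int_s^\infty e^{-K(s'-s)}\,\nabla\phi_{s,s'}(y)^{\mathsf T}\,a\big(s',\phi_{s,s'}(y)\big)\,ds' .
$$
Gronwall's inequality gives $|\nabla^j\phi_{s,s'}|\le Ce^{jK_0(s'-s)}$ for $j=1,2,3$. Since $K>3K_0$, the function $g$ and its first two spatial derivatives are bounded. Differentiating along the flow shows that
$$(\partial_s+\mathsf u\cdot\nabla)g+(\nabla\mathsf u-K)^{\mathsf T}g=-a .$$
Itô's formula with (S5) and (S8) now yields
$$
d\big(g(X)\cdot Z\big)=[-a(X)\cdot Z+O(\epsilon^2)]\,ds+O(\epsilon^{3/2})\cdot dW .
$$
Indeed, the other drift terms have sizes $\epsilon|Z|$, $|Z|^2$ and, from the cross-variation, $\epsilon^{1/2}\epsilon^{3/2}$.

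Add this to the first line of (S8) and apply (S1). The boundary terms $g\cdot Z$, $\epsilon\psi_1$ and $\epsilon^2\psi_2$ are all $O(\epsilon)$. Hence $J[q]-J[X]=O(\delta)$. $\square$

### C. Proof of Theorem 3

*Step 1: the final velocity.* Put $t'=t-\epsilon^{3/4}$. Positions, observables and $S_{\rm an}$ have time derivatives $O(1)$, so stopping them at $t'$ changes them by $O(\epsilon^{3/4})$.

On $[t',t]$ let $\hat w$ solve (7) with $b=0$ and with $\Gamma$ frozen at its value $\Gamma'$ at time $t'$. Start it from an independent standard Gaussian. Then $\hat w_t$ is standard Gaussian and independent of the history up to $t'$. Moreover,
$$d(w-\hat w)=[-\Gamma'(w-\hat w)/\epsilon+O(\epsilon^{-1/4})]\,ds+O(\epsilon^{1/4})\,dW,$$
so variation of constants gives $w_t-\hat w_t=O(\epsilon^{3/4})$.

Replace $w_t$ by $\hat w_t$, average over it, and undo the stopping. This replaces $\Phi$ by $\langle\Phi\rangle$ at a cost $C\epsilon^{3/4}$. We may therefore assume that $\Phi$ does not depend on $w_t$.

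*Step 2: real tilts.* Let $\hat N=N/\sqrt\nu$ and $v_0=2\sup\sigma+1$, and let $\tau$ be the first time at which $[\hat N]$ reaches $v_0$. By (19), $[\hat N]_t=2\Sigma/\nu+O(\epsilon)$. Since $2\Sigma/\nu\le v_0-1$, the probability that $\tau\le t$ is smaller than any power of $\epsilon$. For $\zeta\in\mathbb C$ set
$$
\mathcal Z_\zeta=\exp\big(\zeta\hat N_{t\wedge\tau}-\tfrac12\zeta^2[\hat N]_{t\wedge\tau}\big).
$$

For $\zeta\in[-1,1]$, the measure $\mathbb P_\zeta=\mathcal Z_\zeta\mathbb P$ is a probability with the same initial law, and $\mathbb E\mathcal Z_\zeta^2\le e^{v_0}$. By the Cauchy–Schwarz inequality, every $O(\cdot)$ bound under $\mathbb P$ also holds under $\mathbb P_\zeta$.

Under $\mathbb P_\zeta$ the drift of $w$ gains the term $2\zeta\nu^{-1/2}\Gamma\nabla_w\chi\,\mathbf 1_{s<\tau}$. Up to an error $O(\epsilon)$ this is a polynomial. Its Gaussian mean vanishes, because $\langle\nabla_w\chi\rangle=\langle w\chi\rangle=0$. So SI B applies under $\mathbb P_\zeta$, uniformly in $\zeta$ and with the *same* law $\mathbb P^{\rm ad}$.

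Since $\Sigma\ge0$, the product $\Psi=\Phi\,e^{-k^2\Sigma/\nu}$ is a path function. By (12),
$$
\mathcal F(\zeta):=\mathbb E\big[\Psi[q]\,\mathcal Z_\zeta\big]-\mathbb E^{\rm ad}\Psi
\quad\text{satisfies}\quad|\mathcal F|\le C\sqrt\delta\ \text{ on }[-1,1].
$$

*Step 3: continuation.* The function $\mathcal F$ is entire, and $|\mathcal F(\zeta)|\le C\exp(v_0(\mathrm{Im}\,\zeta)^2/2)$. Apply Hadamard's three-circles theorem to $\mathcal F((y+y^{-1})/2)$ on the annulus $1\le|y|\le\varrho$. The point $\zeta=ik$ corresponds to $|y|=\varrho_k=|k|+\sqrt{1+k^2}$, so
$$|\mathcal F(ik)|\le C_\varrho\,\delta^{(1-\log\varrho_k/\log\varrho)/2}.$$
For $\varrho$ large enough this is at most $C\delta^{1/2-\kappa}$.

Finally, (19) and the boundedness of $[\hat N]_{t\wedge\tau}$ give
$$\Psi[q]\,\mathcal Z_{ik}=\Phi[q]\,e^{ik(S_{\rm an}-\Sigma[q])/\sqrt\nu}+O(\delta).$$
This proves (21). $\square$

### D. The strain tensor and small bodies

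*Equation (22).* Polarizing (5) gives $z\cdot Az=z\cdot(z\cdot\partial)U+U\cdot B(z,z)$. From (3),
$$U\cdot B(z,z)=-m\,v_*\cdot(\omega'\times v')-\omega_*\cdot(\omega'\times I\omega').$$
Also $(z\cdot\partial)v_*=-\omega'\times v_*+Q^{\mathsf T}(z\cdot\partial)u_*$, and likewise for $\omega_*$. The triple products cancel in pairs, which leaves (22).

*Equation (25).* A rotation $\omega'$ changes $\hat n$ at the rate $d=\omega'\times\hat n=(\omega_2',-\omega_1',0)$. It changes $\Omega_*$ at the rate $\Lambda(d\times E\hat n+\hat n\times Ed)$. The rotational part of (22) is therefore
$$
\Lambda I_\perp\big[(E_{22}-E_{33})\omega_1'^2+(E_{11}-E_{33})\omega_2'^2-2E_{12}\omega_1'\omega_2'\big]+\Lambda I_\parallel\,\omega_3'(E_{13}\omega_1'+E_{23}\omega_2').
$$
Substituting $\omega'=I^{-1/2}z_{\rm rot}$ gives the rotational block of $\mathcal E$. The translational block is $E$. The mixed block has size $\sqrt{I/m}\,|\nabla\Omega_*|$, which is smaller by a factor $R/L$. Inserting these blocks in (2) gives (25).

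*Small bodies.* Let $I=r^2\hat I$ with $\hat I$ fixed and $\epsilon\le r\le1$. Assume that $T,\Gamma,F,V_*$ and $(u_*-u)/r$ are bounded, with all their derivatives in $(t,x,Q)$, uniformly in $r$. Assume also that the lower bounds on $T,\Gamma$ and the moment bounds on $w_0$ are uniform.

Then $f$ and $\partial T$ are uniformly regular, and by (22) so is $\mathcal E$. The moment estimate of SI A involves $A$ only through $z\cdot Az$, so it is uniform. So are the bounds on $\chi$. The operator $rL_1$ has uniformly regular coefficients.

For $P=L_1\chi$ we thus have $h=O(1/r)$ and $L_1h=O(1/r^2)$. The right side of (S2) becomes
$$O\big(\epsilon^2/r+\epsilon^2t/r^2+\epsilon^{3/2}\sqrt t/r\big)=O(\epsilon+\epsilon^2t/r^2).$$
The same bound holds for $P=2\nabla_w\chi\cdot\Gamma\nabla_w\chi$. This is the stated version of (19).

### E. Coupling increases the thermal anomaly

Let $G_3$ be the cubic part of $G$, and $\sigma_T(\Gamma)$ the second sum in (2). By (18),
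$$
\sigma_T(\Gamma)=\max_h\big[\,2\langle G_3h\rangle-\langle\nabla_wh\cdot\Gamma\nabla_wh\rangle\,\big],
$$
where $h$ ranges over the span of the Hermite polynomials of degree three. The unique maximizer solves $-L_0h=G_3$.

Write $\Gamma=\Gamma_0+\Gamma_1$, where $\Gamma_1$ contains the coupling blocks. Work in a block eigenbasis of $\Gamma_0$, with eigenvalues $\lambda_a$. Indices $i,j\le3$ are translational, and $\beta>3$ is rotational. Put $g_i=\partial_ic$; the rotational derivatives of $c$ vanish. The maximizer $h_0$ for $\Gamma_0$ has cubic part $-P$, where
$$P=\sum_{i\le3}\sum_{b\le6}\frac{g_iw_iw_b^2}{\lambda_i+2\lambda_b}.$$
The function $h_0$ is even in the rotational variables, so $\langle\nabla_wh_0\cdot\Gamma_1\nabla_wh_0\rangle=0$. Using $h_0$ as a trial function gives $\sigma_T(\Gamma)\ge\sigma_T(\Gamma_0)$.

Suppose equality holds. Then $h_0$ is also the maximizer for $\Gamma$, and comparing cubic terms in the two equations gives $\Gamma_1w\cdot\nabla_wP=0$. Fix $\beta$ and put $k_j=(\Gamma_1)_{j\beta}$. The terms linear in $w_\beta$ and quadratic in the translational variables give
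$$
\sum_{i,j}\Big[\frac{g_ik_i\,w_j^2}{\lambda_i+2\lambda_j}+2\,\theta_{ij}\,g_ik_j\,w_iw_j\Big]=0,\qquad 
\theta_{ij}=\frac1{\lambda_i+2\lambda_j}+\frac1{\lambda_i+2\lambda_\beta}.
$$
The coefficient of $w_j^2$ yields
$$
\Big(\frac1{\lambda_j}+\frac2{\lambda_j+2\lambda_\beta}\Big)g_jk_j+\sum_{i\ne j}\frac{g_ik_i}{\lambda_i+2\lambda_j}=0 .
$$
Each of the two off-diagonal coefficients is less than $1/(2\lambda_j)$. The system is therefore strictly diagonally dominant, and $g_jk_j=0$ for all $j$.

If $\nabla T\ne0$, choose $i$ with $g_i\ne0$. Then $k_i=0$, and the coefficient of $w_iw_j$ gives $k_j=0$ for $j\neq i$. Since $\beta$ was arbitrary, $\Gamma_1=0$. $\square$
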